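\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Real Poincar\'e series of a plane branch\\ by counting gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campillo, Delgado and Gusein-Zade computed three Poincar\'e series of the
valuation that a complex plane branch defines on the ring of real analytic
function germs. We give a short proof of their formulas. A few explicit
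functions bound all the coefficients from below, and one codimension count
shows that all these bounds are equalities.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\OO=\CC\{x,y\}$, and let $(C,0)\subset(\CC^2,0)$ be a branch, that is, an
irreducible curve germ, with normalization $\gamma:(\CC,0)\to(C,0)$. The
{\em curve valuation} $\nu=\nu_C$ sends $f\in\OO$ to the order of
$f\circ\gamma\in\CC\{s\}$. This order is the intersection number of $C$ with
$\{f=0\}$. The finite values of $\nu$ form the semigroup $S_C$ of the branch.
Its structure is classical \cite{Zariski}, and its generating series is a ratio
of products of binomials $1-t^m$ whose exponents are read from a resolution
of~$C$.

In \cite{CDG}, Campillo, Delgado and Gusein-Zade restricted $\nu$ to the subring
$\EE=\R\{x,y\}$ and obtained product formulas for three Poincar\'e series of
this restriction (Theorems~\ref{thm:semigroup} and~\ref{thm:main} below). In
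\cite{CDG2}, they used these formulas to treat divisorial valuations. The proof
in \cite{CDG} first finds the value of an arbitrary real germ, by going through
the possible positions of its strict transform in the resolution graph. It then
decides which pairs of real germs have proportional leading terms, by studying
their ratios on the exceptional divisor. A general description of the semigroups
of valuations on two-dimensional regular local rings, allowing an extension of
the residue field, had been given by Cutkosky and Vinh \cite{CV} through an
inductive construction of generating sequences.

The proof given here uses neither an analysis of arbitrary germs nor generating
sequences. Curvettes give a lower bound for the dimension $d_v\le2$ of the space
of leading terms of degree $v$ of real germs. The sum $\sum_v(2-d_v)$ is the
codimension of the image of $\EE$ in $\CC\{s\}$, which is found by taking
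imaginary parts. The lower bounds give the same sum, so all of them are exact.
Only textbook facts about one complex branch, which \cite{CDG} also uses, are
quoted without proof.

The strategy is borrowed from the theory of Weierstrass semigroups, where one
exhibits a subsemigroup whose number of gaps equals the genus; see, for example,
\cite[Section~6]{GK} and \cite[Section~3.2]{BM}. Lemma~\ref{lem:gaps} is an
instance of Selmer's formula for the number of gaps \cite{Selmer}.
Lemma~\ref{lem:codim} is a real form of Hironaka's formula for the
$\delta$-invariant of a union of curves \cite{Hironaka}. The statements of
Lemmas~\ref{lem:numbers} and~\ref{lem:functions} are contained in \cite{CDG}.
All four lemmas are proved below.

\section{The Poincar\'e series in the real setting}\label{sec:defs}

For $f\in\OO$, let $\ov f$ be the germ with the conjugate Taylor coefficients,
and write $f=\re f+\sqrt{-1}\,\im f$ with $\re f,\im f\in\EE$. For $v\ge0$, put
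$$
J(v)=\{f\in\EE:\nu(f)\ge v\},\qquad d_v=\dim_\R J(v)/J(v+1).
$$
The coefficient of $s^v$ in $f\circ\gamma$ identifies $J(v)/J(v+1)$ with a real
subspace of $\CC$, so $d_v\in\{0,1,2\}$. The semigroup of finite values of $\nu$
on $\EE$ is $S^\R_C=\{v:d_v>0\}$. The three series computed in \cite{CDG} are
the following.
\begin{enumerate}
\item[1)] The {\em classical Poincar\'e series} is $P_\nu(t)=\sum_v d_vt^v$.
\item[2)] The {\em real Poincar\'e series} $P^\R_\nu(t)$ has as its coefficient
at $t^v$ the Euler characteristic of the real projectivization of
$J(v)/J(v+1)$. This space is empty, a point or a circle, so
$P^\R_\nu(t)=\sum_{v:\,d_v=1}t^v$.
\item[3)] The {\em semigroup Poincar\'e series} is
$P^S_\nu(t)=\sum_{v\in S^\R_C}t^v$.
\end{enumerate}
For $T\subset\Z_{\ge0}$, we denote by $\ell(T)=\#(\Z_{\ge0}\setminus T)$ the
number of {\em gaps} of~$T$.

\section{The series of one curve valuation}\label{sec:proof}

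Consider a composition of point blow-ups over $0\in\CC^2$, with exceptional
components $E_\sigma$, the first of them being $E_1$. Put
$(m_{\sigma\sigma'})=-(E_\sigma\circ E_{\sigma'})^{-1}$. Let $B$ be a branch
whose strict transform $\wt B$ meets only the component $E_\sigma$, with
intersection number $k$. If $k=1$, it is called a {\em curvette} at $E_\sigma$.
The total transform of $B$ has zero intersection with every exceptional
component, so it equals $\wt B+k\sum_{\sigma'}m_{\sigma\sigma'}E_{\sigma'}$.
Hence, if $B'$ is another such branch, with data $\sigma'$ and $k'$, then
\begin{equation}\label{eq:int}
\mult B=k\,m_{\sigma1},\qquad
B\circ B'=kk'\,m_{\sigma\sigma'}+\wt B\circ\wt{B'}.
\end{equation}
Let $m_\sigma$ be the intersection number of $C$ with a generic curvette at
$E_\sigma$. On a resolution where $C$ is a curvette at $E_{\delta_C}$, this is
$m_{\sigma\delta_C}$, as in \cite{CDG}.

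Let $p_1=0,p_2,p_3,\ldots$ be the infinitely near points of $C$, and let $E_j$
be the component created by blowing up $p_j$. The point $p_j$ is
{\em satellite} if it lies on two exceptional components. The satellite points
form $g\ge0$ runs $\sigma_i<j\le\tau_i$, $i=1,\ldots,g$, where
$$
1=:\sigma_0=:\tau_0<\sigma_1<\tau_1<\cdots<\sigma_g<\tau_g<\sigma_{g+1}:=\infty.
$$
In the resolution graph of $C$, the vertices $\sigma_0,\ldots,\sigma_g$ are the
dead ends and $\tau_1,\ldots,\tau_g$ are the rupture points. Put
$$
e_i=\gcd(m_{\sigma_0},\ldots,m_{\sigma_i}),\qquad N_i=e_{i-1}/e_i,\qquad
n_i=N_1\cdots N_i=e_0/e_i.
$$
We use three classical facts; see \cite[Chapter~II]{Zariski},
\cite[Chapters~3 and~5]{Casas} and \cite[Chapters~3, 4 and~8]{Wall}.
\begin{enumerate}
\item[(A)] One has $e_0=\mult C$, $e_g=1$, and $m_{\tau_i}=N_im_{\sigma_i}$ for
$i\ge1$. The semigroup $S_C$ consists of the sums
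$\sum_{i=0}^gk_im_{\sigma_i}$ with $k_0\ge0$ and $0\le k_i<N_i$ for $i\ge1$, and
these sums are distinct.
\item[(B)] For $0\le i\le g$ and $\tau_i\le j\le\sigma_{i+1}$, a curvette at
$E_j$ has multiplicity $m_{j1}=n_i$.
\item[(C)] The image of $\OO$ in $\CC\{s\}$ contains $s^c\CC\{s\}$ for some $c$,
and its complex codimension is $\ell(S_C)$.
\end{enumerate}

Assume that $C$ differs from its conjugate $\ov C$; for $C=\ov C$, see
Remark~\ref{rem:real}. Conjugation lifts to a blow-up at a real point, and $C$
and $\ov C$ share only finitely many infinitely near points. So there is
$\rho\ge1$ such that $p_1,\ldots,p_\rho$ are real and $p:=p_{\rho+1}$ is not.
The vertex $\rho$ is the {\em splitting point}. Let $Y$ be the surface obtained
by blowing up $p_1,\ldots,p_\rho$. The intersection points of its exceptional
components are real, so the distinct points $p$ and $\ov p$ lie on $E_\rho$
only. In particular $p$ is not satellite, and therefore
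$$
\tau_q\le\rho<\sigma_{q+1}\qquad\text{for some } q\in\{0,\ldots,g\}.
$$

The {\em minimal real resolution}, that is, the minimal embedded resolution of
$C\cup\ov C$, blows up the points $p_j$ with $j\le\delta_C=\max(\rho,\tau_g)$
and their conjugates. Let $E_{\ov\sigma}$ be the component conjugate to
$E_\sigma$, and put
$$
M_\sigma=\begin{cases}
m_\sigma&\text{if }\ov\sigma=\sigma,\\
m_\sigma+m_{\ov\sigma}&\text{if }\ov\sigma\ne\sigma.
\end{cases}
$$
The vertices $\sigma_i$ and $\tau_i$ fall under the first case for $i\le q$ and
under the second for $i>q$.

\begin{lemma}\label{lem:numbers}
One has $m_\rho=e_qm_{\rho\rho}$ and
\begin{equation}\label{eq:conj}
m_{\ov{\sigma_i}}=\frac{n_{i-1}}{n_q}\,m_\rho,\quad
m_{\ov{\tau_i}}=\frac{n_i}{n_q}\,m_\rho\quad(i>q),\qquad
C\circ\ov C=\frac{n_g}{n_q}\,m_\rho.
\end{equation}
Consequently $M_{\tau_i}=N_iM_{\sigma_i}$ for $i\ge1$, and
$\gcd(M_{\sigma_0},\ldots,M_{\sigma_i})=e_i$ for $i\ge0$.
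\end{lemma}

\begin{proof}
Apply \eqref{eq:int} on $Y$. By (B), $m_{\rho1}=n_q$. So if $\wt B$ meets only
$E_\rho$, it does so with $k=\mult B/n_q$; for $C$ this gives $k=e_q$. If
moreover $p\notin\wt B$, then
$$
B\circ C=\frac{\mult B}{n_q}\,e_qm_{\rho\rho}.
$$
A generic curvette at $E_\rho$ gives $m_\rho=e_qm_{\rho\rho}$. Curvettes at
$E_{\ov{\sigma_i}}$ and $E_{\ov{\tau_i}}$ for $i>q$, and the branch $\ov C$,
pass through $\ov p$ and have multiplicities $n_{i-1}$, $n_i$ and $n_g$. This
gives \eqref{eq:conj}, and with (A) it gives $M_{\tau_i}=N_iM_{\sigma_i}$.
Finally, for $i>q$ one has $e_{i-1}\mid e_q\mid m_\rho\mid m_{\ov{\sigma_i}}$.
Thus $M_{\sigma_i}\equiv m_{\sigma_i}\pmod{e_{i-1}}$ for all $i\ge1$, and the
last claim follows by induction on~$i$.
\end{proof}

\begin{lemma}\label{lem:functions}
Every $M_\sigma$ belongs to $S^\R_C$, and $d_{m_\rho}=2$.
\end{lemma}

\begin{proof}
Let $\{\varphi=0\}$ be a generic curvette at $E_\sigma$, so that
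$\nu(\varphi)=m_\sigma$ and $\nu(\ov\varphi)=m_{\ov\sigma}$. If
$\ov\sigma\ne\sigma$, the real germ $\varphi\ov\varphi$ has value $M_\sigma$. If
$\ov\sigma=\sigma$, one of the germs $\re\varphi$, $\im\varphi$ has value
$M_\sigma$, because they have the same complex span as $\varphi$, $\ov\varphi$.

Now let $\{h=0\}$ be a curvette at $E_\rho\subset Y$ through $\ov p$. Its
conjugate passes through $p$, so \eqref{eq:int} gives
$\nu(h)=e_qm_{\rho\rho}=m_\rho<\nu(\ov h)$. For every $\lambda\in\CC^*$, the
real germ $\lambda h+\ov\lambda\,\ov h$ therefore has the same leading term on
$C$ as $\lambda h$. Hence $d_{m_\rho}=2$.
\end{proof}

\begin{lemma}\label{lem:codim}
One has $\sum_{v\ge0}(2-d_v)=2\ell(S_C)+C\circ\ov C$.
\end{lemma}

\begin{proof}
Let $F=0$ be a reduced equation of $C$, and let $A\subset R=\OO/(F)$ be the
images of $\EE$ and $\OO$ in $\CC\{s\}$. For $u\in\OO$, the germ $u\ov F$ agrees
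on $C$ with the real germ $u\ov F+\ov uF$. Thus $A\supset(\ov F\circ\gamma)R$,
and by (C) it contains $s^N\CC\{s\}$ for some $N$. Filtering by the powers of
$s$, we get
$$
\sum_{v\ge0}(2-d_v)=\dim_\R\CC\{s\}/A=2\ell(S_C)+\dim_\R R/A.
$$
The map $\im:\OO\to\EE$ is onto, has kernel $\EE$, and sends $F\OO$ onto the
ideal $(\re F,\im F)$. Hence $R/A=\OO/(\EE+F\OO)\cong\EE/(\re F,\im F)$. The
complexification of the last space is $\OO/(F,\ov F)$, which has dimension
$C\circ\ov C$.
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $b_0,\ldots,b_g$ be positive integers with $\gcd(b_0,\ldots,b_i)=e_i$ for
all $i$. Then the sums $\sum_{i=0}^gk_ib_i$ with $k_0\ge0$ and $0\le k_i<N_i$
for $i\ge1$ are distinct, and the set $T(b_0,\ldots,b_g)$ of these sums
satisfies
$$
2\ell\bigl(T(b_0,\ldots,b_g)\bigr)=\sum_{i=1}^g(N_i-1)b_i-(e_0-1).
$$
\end{lemma}

\begin{proof}
The class of $b_i$ generates the cyclic group $e_i\Z/e_{i-1}\Z$ of order $N_i$.
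So the sums $w$ with $k_0=0$ represent each residue modulo $b_0=e_0$ exactly
once, which proves the first claim. The residue class of $w$ contains
$(w-r)/e_0$ gaps, where $r\in\{0,\ldots,e_0-1\}$ is the remainder of $w$. The
total number of gaps is therefore the mean of the $w$ minus the mean of the $r$.
These means are $\frac12\sum_{i\ge1}(N_i-1)b_i$ and $\frac12(e_0-1)$.
\end{proof}

By Lemma~\ref{lem:numbers}, Lemma~\ref{lem:gaps} applies to
$T:=T(M_{\sigma_0},\ldots,M_{\sigma_g})$. By (A), it also applies to
$S_C=T(m_{\sigma_0},\ldots,m_{\sigma_g})$.

\begin{proposition}\label{prop}
One has $S^\R_C=T$, and $d_v=2$ exactly for $v\in m_\rho+T$.
\end{proposition}

\begin{proof}
Let $a_v\in\{0,1,2\}$ be the number of the sets $T$, $m_\rho+T$ that contain
$v$. Leading terms multiply, so Lemma~\ref{lem:functions} gives $d_v\ge1$ on $T$
and $d_v=2$ on $m_\rho+T$. Thus $d_v\ge a_v$ for all $v$. On the other hand,
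Lemma~\ref{lem:gaps}, Equation~\eqref{eq:conj} and Lemma~\ref{lem:codim} give
\begin{align*}
\sum_{v\ge0}(2-a_v)&=2\ell(T)+m_\rho
 =2\ell(S_C)+\sum_{i>q}(N_i-1)m_{\ov{\sigma_i}}+m_\rho\\
&=2\ell(S_C)+\frac{m_\rho}{n_q}\Bigl(\sum_{i>q}(n_i-n_{i-1})+n_q\Bigr)\\
&=2\ell(S_C)+C\circ\ov C=\sum_{v\ge0}(2-d_v).
\end{align*}
These sums are finite, so $d_v=a_v$ for all $v$. In particular $a_v=2$ on
$m_\rho+T$, which means that $m_\rho+T\subset T$. Both claims follow.
\end{proof}

\begin{theorem}[\cite{CDG}]\label{thm:semigroup}
The semigroup Poincar\'e series of $\nu=\nu_C$ is
$$
P^S_\nu(t)=\frac{\prod_{i=1}^g(1-t^{M_{\tau_i}})}
{\prod_{i=0}^g(1-t^{M_{\sigma_i}})}\,.
$$
\end{theorem}

\begin{proof}
The sums defining $T=S^\R_C$ are distinct, so
$$
P^S_\nu(t)=\frac1{1-t^{M_{\sigma_0}}}
\prod_{i=1}^g\frac{1-t^{N_iM_{\sigma_i}}}{1-t^{M_{\sigma_i}}}\,,
$$
and $N_iM_{\sigma_i}=M_{\tau_i}$ by Lemma~\ref{lem:numbers}.
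\end{proof}

\begin{theorem}[\cite{CDG}]\label{thm:main}
The classical and the real Poincar\'e series of $\nu=\nu_C$ are
$$
P_\nu(t)=P^S_\nu(t)\,(1+t^{m_\rho}),\qquad
P^\R_\nu(t)=P^S_\nu(t)\,(1-t^{m_\rho}).
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{prop}, $\sum_{v:\,d_v=2}t^v=t^{m_\rho}P^S_\nu(t)$. Adding
this series to $P^S_\nu(t)$ gives $P_\nu(t)$, and subtracting it gives
$P^\R_\nu(t)$.
\end{proof}

\begin{remark}\label{rem:real}
If $C=\ov C$, there is no splitting point and $M_\sigma=m_\sigma$ for all
$\sigma$. In this case $\nu(\ov f)=\nu(f)$, so $\{f\in\OO:\nu(f)\ge v\}$ is the
complexification of $J(v)$. Hence $d_v=1$ on $S_C$ and $d_v=0$ elsewhere.
Theorem~\ref{thm:semigroup} then follows from (A), and Theorem~\ref{thm:main}
holds with $t^{m_\rho}$ replaced by~$0$.
\end{remark}

\begin{remark}
To illustrate the count, take the branch $x=s^4$, $y=\alpha s^6+s^7$ with
$\alpha^2\notin\R$, one of the examples in \cite{CDG}. Here $g=2$, $q=1$,
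$m_\rho=12$ and $C\circ\ov C=24$. The semigroup $S_C=\langle4,6,13\rangle$ has
$8$ gaps, and $T=\langle4,6,25\rangle$ has $14$. The equality in the proof of
Proposition~\ref{prop} reads $2\cdot14+12=2\cdot8+24$.
\end{remark}

\end{document}
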